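\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\XX}{\mathbb X}
\newcommand{\im}{\mathrm i}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bM}{\mathbf M}
\newcommand{\Rmin}{\mathbf R_{\mathrm{min}}}
\newcommand{\tX}{\widetilde X}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\wt}{\operatorname{wt}}

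\begin{document}

\title{A short proof of asymptotic stability of solitons of nonlinear
Schr\"odinger equations via Plancherel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic stability in $H^1(\R^3)$ of ground
states of nonlinear Schr\"odinger equations with any number of internal modes,
under the hypotheses of Cuccagna and Maeda. Orbital stability bounds the
radiation in $L^2$. By one Duhamel identity and Plancherel's theorem, this bound
forces the resonant harmonics of the internal modes to be square integrable in
time. The proof needs no Lyapunov functional for the internal modes, no expansion
of the radiation and no bootstrap.
\end{abstract}

\section{Introduction}

This paper gives a short proof that ground states of the nonlinear Schr\"odinger
equation (NLS) with internal modes are asymptotically stable. The theorem is due
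to Cuccagna \cite{Cu11,Cu14} and Bambusi \cite{Ba}, who used Darboux coordinates
and normal forms. We prove it in the form obtained by Cuccagna and Maeda
\cite{CM}. Their argument, based on refined profiles, is the simplest earlier one
that we know.

The equation is
\begin{equation}\label{NLS}
\im\partial_tu=-\Delta u+g(|u|^2)u,\qquad (t,x)\in\R\times\R^3,
\end{equation}
where $g\in C^\infty(\R,\R)$, $g(0)=0$ and
\begin{equation}\label{growth}
|g^{(n)}(s)|\lesssim(1+s)^{2-n}\qquad\text{for }s\ge0,\ 0\le n\le4 .
\end{equation}
Data in $H^1$ give a unique local solution in $C_tH^1\cap L^2_tW^{1,6}$, see
\cite{Ka,Caz}. It conserves the mass, the momentum and the energy,
\[
Q(u)=\int|u|^2,\qquad \Pi(u)=\operatorname{Im}\int\overline u\,\nabla u,\qquad
\mathcal E(u)=\int\Big(|\nabla u|^2+\int_0^{|u|^2}g\Big).
\]

Let $\mathcal O\subset(0,\infty)$ be an open interval, and let
$\mathcal O\ni\omega\mapsto\varphi_\omega\in H^1\cap L^\infty$ be a smooth family
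of positive radial solutions of
\[
-\Delta\varphi_\omega+\omega\varphi_\omega+g(\varphi_\omega^2)\varphi_\omega=0 .
\]
Fix $\omega_*\in\mathcal O$ and write $\varphi=\varphi_{\omega_*}$. Our first two
hypotheses are:
\begin{itemize}
\item[(H1)] the operator $-\Delta+\omega_*+g(\varphi^2)+2g'(\varphi^2)\varphi^2$
has Morse index one and is injective on radial functions;
\item[(H2)] the derivative of $\omega\mapsto Q(\varphi_\omega)$ at $\omega_*$ is
positive.
\end{itemize}
By standard elliptic theory, $\omega\mapsto\varphi_\omega$ is then smooth near
$\omega_*$ with values in the Schwartz space. The following result is classical.

\begin{proposition}[Orbital stability]\label{prop:os}
Assume (H1) and (H2). If $\epsilon=\|u_0-\varphi\|_{H^1}$ is small enough, the
solution of \eqref{NLS} with $u(0)=u_0$ is global, and
\[
\inf_{\theta\in\R,\ y\in\R^3}\|u(t)-e^{\im\theta}\varphi(\cdot-y)\|_{H^1}
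\lesssim\epsilon\qquad\text{for all }t\in\R .
\]
\end{proposition}

\begin{proof}
See \cite{We86,GSS}. The bound is linear in $\epsilon$ because, for large $K$,
the conserved functional $\mathcal E+\omega_*Q+K(Q-Q(\varphi))^2$ exceeds its
value at $\varphi$, near the orbit of $\varphi$, by an amount comparable to the
squared distance from that orbit. The local existence time is uniform near the
orbit.
\end{proof}

The remaining hypotheses are stated in Sections \ref{sec:lin} and \ref{sec:rp}.
We number them as in \cite{CM}. Hypothesis (H5) of that paper, which asks that
the eigenvalues and eigenfunctions of the linearization be smooth in $\omega$,
is not needed.

\begin{theorem}\label{thm:main}
Assume (H1)--(H4), (H6) and (H7). There are $\epsilon_0,C>0$ with the following
property. Let $\epsilon=\|u_0-\varphi_{\omega_*}\|_{H^1}<\epsilon_0$, and let $u$
solve \eqref{NLS} with $u(0)=u_0$. Then there are functions $\theta,\omega,y,v$ of
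class $C^1(\R)$, and $\eta_+\in H^1$, $\omega_+\in\mathcal O$, $v_+\in\R^3$, such
that
\begin{gather}
\lim_{t\to+\infty}\big\|u(t)-e^{\im\theta(t)}e^{\frac\im2v(t)\cdot x}
\varphi_{\omega(t)}(\cdot-y(t))-e^{\im t\Delta}\eta_+\big\|_{H^1}=0,\label{main1}\\
\lim_{t\to+\infty}(\omega(t),v(t))=(\omega_+,v_+),\label{main2}\\
\|\eta_+\|_{H^1}+|v_+|+|\omega_+-\omega_*|\le C\epsilon .\label{main3}
\end{gather}
\end{theorem}

Internal modes decay because the nonlinearity creates harmonics whose frequencies
lie in the continuous spectrum. This is the nonlinear Fermi Golden Rule (FGR) of
\cite{Si,BP,SW}, and the main task is to show that these harmonics belong to
$L^2(0,\infty)$. In \cite{CM} this is done by following the energy that the modes
lose. One subtracts an outgoing resolvent term from the radiation, estimates the
difference in weighted spaces, inserts the expansion into the derivative of the
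energy of the profile, and removes the oscillating terms.

We look instead at the radiation that the modes emit. If
$\im\partial_tw=-\Delta w+a(t)G$ and $w(0)=0$, then
\[
\|w(T)\|_{L^2}^2=\int_{\R^3}\Big|\int_0^Te^{\im t|\xi|^2}a(t)\,dt\Big|^2
|\cF G(\xi)|^2\,d\xi ,
\]
where $\cF$ is the unitary Fourier transform. Suppose that $a$ oscillates at
frequencies close to $r>0$, and that $\cF G$ is not identically zero on
$|\xi|^2=r$. Then a bound for $w(T)$ in $L^2$ is a bound for $a$ in $L^2(0,T)$.
In our problem Proposition \ref{prop:os} supplies the first bound, and Lemma
\ref{lem:lin}(b) makes the argument work for the modulated linearized equation.
All the steps listed above disappear. Moreover, the equations of the discrete
modes are needed only to leading order. So a fixed linear orthogonality condition
suffices, the profile has no orthogonality relations to satisfy, and the profile
can be built by inverting a single linear operator.

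Several ideas are borrowed. Refined profiles are due to Cuccagna and Maeda
\cite{CM21,CM}, and our construction is an instance of the parameterization
method \cite{CFL}. In their work on global attractors, Komech and Komech
\cite{KK} deduce from an energy bound that a source has a square integrable time
Fourier transform over the continuous spectrum. Cuccagna and Mizumachi
\cite{CMi}, following a suggestion in \cite{SW}, use orbital stability to fix the
sign of the FGR coefficient of a single mode. In dimension one, Kowalczyk and
Martel \cite{KM} control an internal mode by combining orbital stability, virial
estimates and a functional that is linear in the radiation; see also
\cite{CMS,CLY}. Finally, Lemma \ref{lem:lin}(a) is Beceanu's Strichartz estimate
\cite{Be}, and the idea of comparing time-integrable kernels with and without
modulation is his. We reprove that estimate, since it comes from the same
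identity as part (b).

Besides the facts recalled so far, we use only the linear theory in Proposition
\ref{prop:lin} and the free Strichartz estimates \cite{KT}.

\subsection{Linearized operator and assumptions (H3)--(H6)}\label{sec:lin}

Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. For
$\C^2$-valued functions put $(f,f')=\int f\cdot\overline{f'}$ and
$\cC f=\sigma_1\overline f$. We call $f$ \emph{real} if $\cC f=f$, that is, if
$f={}^t(u,\overline u)$, and \emph{imaginary} if $\cC f=-f$. For real
$U={}^t(U_1,U_2)$ let
\[
\cN(U)=g(U_1U_2)\,\sigma_3U .
\]
The boosted ground states are the real vectors
\[
\phi_p=e^{\frac\im2\sigma_3v\cdot x}\,{}^t(\varphi_\omega,\varphi_\omega),\qquad
p=(\omega-\omega_*,v)\in\R^4 .
\]
The linearized operator is $\cH=\cH_0+V$, where
$\cH_0=\sigma_3(-\Delta+\omega_*)$ and
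\[
V=\cN'(\phi_0)=\sigma_3\big(g(\varphi^2)+g'(\varphi^2)\varphi^2(1+\sigma_1)\big).
\]
The entries of $V$ are Schwartz functions, $\cH^*=\sigma_3\cH\sigma_3$ and
$\cC\cH=-\cH\cC$. We assume:
\begin{itemize}
\item[(H3)] $\cH$ has neither an eigenvalue nor a resonance at $\pm\omega_*$;
\item[(H4)] $\cH$ has no real eigenvalue $\mu$ with $|\mu|>\omega_*$.
\end{itemize}

\begin{proposition}[Linear theory]\label{prop:lin}
Assume (H1)--(H4).
\begin{itemize}
\item[(i)] The spectrum of $\cH$ consists of
$(-\infty,-\omega_*]\cup[\omega_*,\infty)$ and finitely many eigenvalues of finite
multiplicity in $(-\omega_*,\omega_*)$. The nonzero eigenvalues are semisimple.
The generalized kernel has the basis $\sigma_3\phi_0$, $\partial_{x_l}\phi_0$
$(1\le l\le3)$, $\partial_{p_k}\phi_p|_{p=0}$ $(1\le k\le4)$. All generalized
eigenfunctions are Schwartz functions.
\item[(ii)] Let $P_d$ be the Riesz projection onto the discrete spectrum,
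$P_c=1-P_d$ and $S(t)=e^{-\im t\cH}P_c$. Then
\[
\|S(t)\|_{L^2\to L^2}\lesssim1,\qquad
\|S(t)\|_{L^1\to L^\infty}\lesssim|t|^{-3/2},
\]
and $W=\lim_{t\to+\infty}e^{\im t\cH}P_ce^{-\im t\cH_0}$ exists strongly in $L^2$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i) see \cite{We85,CPV}. For (ii) see \cite{Cu01,CPV}; the estimates follow
from the $L^q$ bounds on $W$ and its inverse, which are recalled in
\cite[Section 2]{CMi}. A direct approach to the decay is in
\cite[Section 7]{RSS}.
\end{proof}

Let $\lambda=(\lambda_1,\dots,\lambda_N)$, $N\ge0$, list the positive eigenvalues
with multiplicity, and fix linearly independent $\xi_j$ with
$\cH\xi_j=\lambda_j\xi_j$. Then $\cH\cC\xi_j=-\lambda_j\cC\xi_j$. For
$|\mu|<\omega_*$ let $P_\mu$ be the Riesz projection at $\mu$, which is zero if
$\mu$ is not an eigenvalue. The nonresonance assumption is:
\begin{itemize}
\item[(H6)] $\lambda\cdot\bn\ne\omega_*$ for all $\bn\in\N_0^N$, and
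$\lambda\cdot\bn\notin\{\lambda_1,\dots,\lambda_N\}$ whenever $|\bn|\ge2$.
\end{itemize}

Order $\N_0^N$ componentwise, write $\bn'<\bn$ if $\bn'\le\bn$ and $\bn'\ne\bn$,
and let $\be_j$ be the unit vectors. Let $\Rmin$ be the finite set of minimal
elements of $\{\bn:\lambda\cdot\bn>\omega_*\}$. Its elements have $|\bn|\ge2$. For
$z\in\C^N$ and $\bm=(\bm_+,\bm_-)\in\N_0^{2N}$ put
\[
z^{\bm}=z^{\bm_+}\overline z^{\,\bm_-},\qquad
\lambda(\bm)=\lambda\cdot(\bm_+-\bm_-),\qquad
\wt(\bm)=\lambda\cdot(\bm_++\bm_-).
\]
We call $\wt(\bm)$ the weight of $z^\bm$. By (H6) it never equals $\omega_*$.
Finally, set
\[
\rho(z)=\sum_{\bn\in\Rmin}|z^{\bn}|,\qquad
\bM=\{\bm:\ \bm_++\bm_-\in\Rmin\}.
\]

\subsection{Refined profile and Fermi Golden Rule assumption (H7)}\label{sec:rp}

The resonant sources are given by a finite recursion. Put $\psi_0=\phi_0$ and
$\psi_{\be_j}=\xi_j$. Let $|\bn|\ge2$, with $\lambda\cdot\bn<\omega_*$ or
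$\bn\in\Rmin$. Define
\begin{equation}\label{rec}
\begin{gathered}
K_\bn=\text{the coefficient of }z^\bn\text{ in }
\cN\Big(\sum_{\bn'<\bn}z^{\bn'}\psi_{\bn'}\Big),\\
\psi_\bn=-(\cH-\lambda\cdot\bn)^{-1}K_\bn\ \text{ if }\lambda\cdot\bn<\omega_*,
\qquad \fG_\bn=\sigma_3K_\bn\ \text{ if }\bn\in\Rmin .
\end{gathered}
\end{equation}
In the first line $g$ is replaced by its formal Taylor series at $\varphi^2$. The
resolvent exists by (H6), and all these functions are Schwartz.

For $b=(b_0,b')\in\R\times\R^3$ let $B(b)=b_0\sigma_3+\im b'\cdot\nabla$. If $u$
solves \eqref{NLS} and $\theta,y$ are $C^1$ functions of $t$, then
$U=e^{-\im\sigma_3\theta}\,{}^t(u,\overline u)(t,\cdot+y)$ solves
\begin{equation}\label{moving}
\im\partial_tU=(\cH_0+B(b))U+\cN(U),\qquad b=(\dot\theta-\omega_*,\dot y).
\end{equation}
The vector $\phi_p$ is a stationary solution of \eqref{moving} for
$b=b_p:=(\omega-\omega_*+|v|^2/4,\,v)$.

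Let $\XX=\R^4\times\R^4\times\C^N$, with elements $X=(X^b,X^p,X^z)$. Given a family
$\Phi[p,z]$ of real vectors, define the real-linear map
\[
\cT[p,z]X=\im D_p\Phi\,X^p+\im D_z\Phi\,X^z-B(X^b)\Phi ,
\]
where $D$ denotes the real differential. Along a path $(p(t),z(t))$ we have
$\im\partial_t\Phi-B(b)\Phi=\cT(b,\dot p,\dot z)$. For the family
$\phi_p+\sum_j(z_j\xi_j+\overline z_j\cC\xi_j)$, denote $\cT[0,0]$ by $\cT_0$. By
Proposition \ref{prop:lin}(i),
\begin{equation}\label{T0}
\cT_0\text{ is an isomorphism from }\XX\text{ onto the imaginary vectors of }\Ran P_d .
\end{equation}
Let $\Sigma^k$ be the space with norm $\|\langle x\rangle^2f\|_{H^k}$. Note that
$\Sigma^2\subset W^{1,1}\cap H^2$.

\begin{proposition}[Refined profile]\label{prop:rp}
Near $(p,z)=0$ there are smooth maps $\Phi[p,z]$, with values in the real vectors
of $\Sigma^4$, and $\tX[p,z]$, with values in $\XX$, such that:
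\begin{itemize}
\item[(i)] $\Phi[p,0]=\phi_p$, $\cT[0,0]=\cT_0$ and $\tX[0,0]=0$;
\item[(ii)] the error $\cR=\cH_0\Phi+\cN(\Phi)-\cT\tX$ satisfies
\[
\Big\|\cR-\sum_{\bm\in\bM}z^\bm R_\bm\Big\|_{\Sigma^2}\lesssim(|p|+|z|)\rho(z),
\]
with fixed $R_\bm\in\Sigma^2$, and $R_{(\bn,0)}=\sigma_3\fG_\bn$ for $\bn\in\Rmin$;
\item[(iii)]
$|\im D_z(z^\bm)\tX^z-\lambda(\bm)z^\bm|\lesssim(|p|+|z|)\rho(z)$ for $\bm\in\bM$.
\end{itemize}
\end{proposition}

Write $f_+$ for the first component of $f$. The functions $\cF(W^*\fG_\bn)$ are
continuous, see Lemma \ref{lem:gram}. The last hypothesis is the FGR.
\begin{itemize}
\item[(H7)] For each $r>\omega_*$, the restrictions to the sphere
$|\xi|^2=r-\omega_*$ of the functions $\cF(W^*\fG_\bn)_+$, with $\bn\in\Rmin$ and
$\lambda\cdot\bn=r$, are linearly independent.
\end{itemize}

\begin{remark}
These are the hypotheses of \cite{CM} in a different notation. The minimal
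resonant indices there are the $(\bn,0)$ and $(0,\bn)$ with $\bn\in\Rmin$. If
$\lambda\cdot\bn=\omega_*$, then $(\bn,0)$ lies above none of them, so (H6) of
\cite{CM} excludes this case.

In (H7) only the indices $(\bn,0)$ occur. By (H6), the frequency and velocity
corrections in the recursion of \cite{CM} are carried by monomials containing both
a $z_j$ and a $\overline z_k$. They do not affect the indices $(\bn,0)$, for which
that recursion is therefore \eqref{rec}. The final projection made in \cite{CM}
changes $\sigma_3\fG_\bn$ by an element of $\Ran P_d$. This leaves $W^*\fG_\bn$
unchanged, since $W^*\sigma_3P_d=(P_dW)^*\sigma_3=0$. Lastly, omitting $P_c$ from
the definition of $W$ gives the same limit on Schwartz functions, because
$\|e^{\im t\cH}P_de^{-\im t\cH_0}f\|_{L^2}=O(t\cdot t^{-3/2})$.
\end{remark}

\section{Proof of Proposition \ref{prop:rp}}

We take $\Phi$ and $\tX$ to be polynomials in $(z,\overline z)$, and we cancel
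every Taylor coefficient of $\cR$ of weight less than $\omega_*$. Note that $\cN$
is smooth on the real vectors of $\Sigma^2$, because $H^2(\R^3)$ is an algebra
contained in $L^\infty$.

\subsubsection*{1st step: a linear problem}

Call an $\XX$-valued polynomial $X(z)$ \emph{resonant} if $X^b$ and $X^p$ contain
only monomials with $\lambda(\bm)=0$, and each $X^{z_j}$ contains only monomials
with $\lambda(\bm)=\lambda_j$. Equivalently, the coefficient of $z^\bm$ in
$\cT_0X(z)$ lies in $\Ran P_{\lambda(\bm)}$ for every $\bm$.

For $k\ge1$ consider polynomials made of monomials with $|\bm|=k$ and
$\wt(\bm)<\omega_*$. These monomials have $|\lambda(\bm)|<\omega_*$, and there are
none when $k$ is large. Let $\mathcal Q_k$ be the space of such polynomials with
imaginary values and coefficients in $\Sigma^2$. Let $\mathcal P_k$ be the space
of pairs $(\Psi,X)$ of such polynomials, where $X$ is resonant and
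$\Psi=\sum z^\bm\Psi_\bm$ has real values and
$\Psi_\bm\in\Sigma^4\cap\ker P_{\lambda(\bm)}$. We claim that
\[
L:\mathcal P_k\to\mathcal Q_k,\qquad
L(\Psi,X)=\sum_\bm z^\bm(\cH-\lambda(\bm))\Psi_\bm-\cT_0X,
\]
is an isomorphism of real Banach spaces.

For $|\mu|<\omega_*$, the operator $\cH-\mu:\Sigma^4\to\Sigma^2$ is a compact
perturbation of the isomorphism $\cH_0-\mu$. It is injective on $\ker P_\mu$, so
it maps $\Sigma^4\cap\ker P_\mu$ isomorphically onto $\Sigma^2\cap\ker P_\mu$.
Hence $L(\Psi,X)=\sum z^\bm J_\bm$ has the unique solution
\[
\Psi_\bm=(\cH-\lambda(\bm))^{-1}(1-P_{\lambda(\bm)})J_\bm,\qquad
\cT_0X=-\sum_\bm z^\bm P_{\lambda(\bm)}J_\bm .
\]
Since $\cC\cH=-\cH\cC$ and $\cC P_\mu=P_{-\mu}\cC$, the polynomial $\Psi$ is real
and the last sum is imaginary. So \eqref{T0} applies, and the claim follows.

\subsubsection*{2nd step: induction on the degree}

We look for finite sums
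\[
\Phi=\phi_p+\sum_{k\ge1}\Psi^{(k)},\qquad \tX=(b_p,0,0)+\sum_{k\ge1}X^{(k)},
\]
whose terms are homogeneous of degree $k$ in $z$ and smooth in $p$, with each
$X^{(k)}$ resonant. In particular $X^{(1)}$ has only a $z$-component. The part of
$\cR$ of degree $0$ vanishes by the choice of $b_p$.

Let $\cH(p)=\cH_0+B(b_p)+\cN'(\phi_p)$, so that $\cH(0)=\cH$. The part of $\cR$ of
degree $1$ is
\begin{equation}\label{deg1}
\cH(p)\Psi^{(1)}-\im D_z\Psi^{(1)}X^{(1),z}\in\mathcal Q_1 .
\end{equation}
At $p=0$ it vanishes for
\begin{equation}\label{start}
\Psi^{(1)}=\sum_j(z_j\xi_j+\overline z_j\cC\xi_j),\qquad
X^{(1),z_j}=-\im\lambda_jz_j .
\end{equation}
For this $X^{(1)}$ we have
\begin{equation}\label{rot}
\im D_z(z^\bm)X^{(1),z}=\lambda(\bm)z^\bm .
\end{equation}
So at $p=0$ and \eqref{start}, the differential of \eqref{deg1} in the directions
of $\mathcal P_1$ is $L$. The implicit function theorem gives a correction to
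\eqref{start} in $\mathcal P_1$, smooth in $p$ and zero at $p=0$, which makes
\eqref{deg1} vanish for small $p$.

For $k\ge2$, the part of $\cR$ of degree $k$ is
\[
\cH(p)\Psi^{(k)}-\im D_z\Psi^{(k)}X^{(1),z}-\cT[p,0]X^{(k)}+J^{(k)}(p).
\]
Here $\cT[p,0]$ and $J^{(k)}(p)$ involve only terms of $\Phi$ and $\tX$ of degree
less than $k$, and their $p$-derivatives. Discard the monomials of weight greater
than $\omega_*$. The first three terms then define a linear map
$\mathcal P_k\to\mathcal Q_k$ which is smooth in $p$, and which equals $L$ at
$p=0$ by \eqref{rot}. It is invertible for small $p$. We choose
$(\Psi^{(k)},X^{(k)})\in\mathcal P_k$ to cancel what is left of $J^{(k)}(p)$.

After finitely many steps, (i) holds and the Taylor coefficients $R_\bm(p)$ of
$\cR$ vanish whenever $\wt(\bm)<\omega_*$.

\subsubsection*{3rd step: proof of (ii) and (iii)}

If $\wt(\bm)>\omega_*$, then $\bm_++\bm_-\ge\bn$ for some $\bn\in\Rmin$. Hence for
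$|z|\le1$,
\begin{equation}\label{mono}
|z^\bm|\le\rho(z),\qquad\text{and}\qquad
|z^\bm|\le|z|\rho(z)\ \text{ unless }\bm\in\bM .
\end{equation}
In particular $|z|^K\lesssim|z|\rho(z)$ for large $K$. Taylor's formula of order
$K$ now gives the estimate in (ii), with $R_\bm=R_\bm(0)$.

To compute $R_{(\bn,0)}$, set $p=0$ and keep only the monomials free of
$\overline z$. By (H6) and resonance, the only such monomials in $\tX$ or in its
complex conjugate are the terms $-\im\lambda_jz_j$ of $\tX^{z_j}$. Let
$\Phi_{(\bn,0)}$ be the coefficient of $z^\bn$ in $\Phi[0,z]$. Let $\bn$ be as in
\eqref{rec}, and suppose that $\Phi_{(\bn',0)}=\psi_{\bn'}$ for all $\bn'<\bn$.
Then
\[
R_{(\bn,0)}=(\cH-\lambda\cdot\bn)\Phi_{(\bn,0)}+K_\bn .
\]
If $\lambda\cdot\bn<\omega_*$, the left side is zero, so $\Phi_{(\bn,0)}=\psi_\bn$
and the induction continues. If $\bn\in\Rmin$, then $\Phi_{(\bn,0)}=0$, so
$R_{(\bn,0)}=K_\bn=\sigma_3\fG_\bn$.

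For (iii), write
\[
\tX^{z_j}+\im\lambda_jz_j=\sum_{\lambda(\bm')=\lambda_j}c_{j,\bm'}(p)\,z^{\bm'},
\]
where $c_{j,\bm'}(0)=0$ if $|\bm'|=1$. Let $\bn=\bm_++\bm_-$. By \eqref{rot}, the
left side of (iii) is bounded by a sum of terms
\[
C\,|c_{j,\bm'}(p)|\;|z^{\bn-\be_j+\bm'_+}|\;|z^{\bm'_-}|\qquad\text{with }n_j\ge1 .
\]
Since $\lambda\cdot\bm'_+\ge\lambda_j$, the middle factor is at most $\rho(z)$ by
\eqref{mono}. If $|\bm'|=1$, the first factor is $O(|p|)$. If $|\bm'|\ge2$, then
$\bm'_-\ne0$ by (H6), and the last factor is $O(|z|)$. \qed

\section{Modulation}

From now on $u$ is the solution in Theorem \ref{thm:main} and $\epsilon$ is small.
Implicit constants do not depend on $u_0$ or on time.

\begin{lemma}\label{lem:mod}
There are $C^1$ functions $\theta,y,p,z$ on $\R$ such that
\begin{gather}
e^{-\im\sigma_3\theta}\,{}^t(u,\overline u)(t,\cdot+y)=\Phi[p,z]+\zeta,\qquad
P_d\zeta=0,\label{dec}\\
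|p|+|z|+\|\zeta\|_{H^1}\lesssim\epsilon\qquad\text{for all }t\in\R .\label{apriori}
\end{gather}
\end{lemma}

\begin{proof}
For real $U\in H^{-1}$ consider
$P_d\big(e^{-\im\sigma_3\theta}U(\cdot+y)-\Phi[p,z]\big)$. This is a smooth
function of $(U;\theta,y,p,z)$, because $P_d$ has finite rank and a Schwartz
kernel. It takes values in the real vectors of $\Ran P_d$ and vanishes at
$(\phi_0;0)$. Its differential in $(\theta,y,p,z)$ at that point is $\im\cT_0$,
which is invertible by \eqref{T0}. The implicit function theorem gives the
parameters as smooth functions of $U$ near $\phi_0$. By symmetry and local
uniqueness they extend to a neighborhood of the orbit of $\phi_0$, with $\theta$
defined modulo $2\pi$. Proposition \ref{prop:os} keeps $u(t)$ in this neighborhood
and gives \eqref{apriori}. The parameters are $C^1$ in $t$ because
$u\in C^1(\R,H^{-1})$.
\end{proof}

Put $b=(\dot\theta-\omega_*,\dot y)$ and $X=(b,\dot p,\dot z)$. Inserting
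\eqref{dec} into \eqref{moving} gives
\begin{equation}\label{zeta}
\im\partial_t\zeta=(\cH+B(b))\zeta+F+\cR-\cT(X-\tX),
\end{equation}
where $F=\cN(\Phi+\zeta)-\cN(\Phi)-V\zeta$. We split the source into a leading
part and an error:
\begin{gather}
\im\partial_t\zeta=(\cH+B(b))\zeta+h+E,\label{lineq}\\
h=\sum_{\bm\in\bM}z^\bm R_\bm-\cT_0(X-\tX),\label{defh}\\
E=F+\Big(\cR-\sum_{\bm\in\bM}z^\bm R_\bm\Big)-(\cT-\cT_0)(X-\tX).\nonumber
\end{gather}

\begin{lemma}\label{lem:err}
Let $\nu=\rho(z)+\|\zeta\|_{L^6}$. At every time we have $|X|\lesssim\epsilon$ and
\begin{gather}
\|h\|_{\Sigma^2}\lesssim\rho(z)+\epsilon\nu,\qquad
\|E\|_{L^{6/5}}\lesssim\epsilon\nu,\qquad
\|\nabla E\|_{L^{6/5}}\lesssim\nu+\epsilon\|\nabla\zeta\|_{L^6},\label{hE}\\
|\im\partial_tz^\bm-\lambda(\bm)z^\bm|\lesssim\epsilon\nu
\qquad\text{for }\bm\in\bM .\label{zm}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{growth}, $|\cN''(U)|\lesssim|U|+|U|^3$. The H\"older and Sobolev
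inequalities then give $\|\cN'(U)-\cN'(U')\|_{L^{3/2}}\lesssim\|U-U'\|_{H^1}$ on
bounded subsets of $H^1$. We have
\begin{align*}
F&=\int_0^1\big(\cN'(\Phi+s\zeta)-\cN'(\phi_0)\big)\zeta\,ds,\\
\partial_lF&=\big(\cN'(\Phi+\zeta)-\cN'(\phi_0)\big)\partial_l\zeta
+\big(\cN'(\Phi+\zeta)-\cN'(\Phi)\big)\partial_l\Phi-(\partial_lV)\zeta .
\end{align*}
The middle term of $\partial_lF$ is $O\big((1+|\zeta|^3)|\partial_l\Phi|\,|\zeta|\big)$,
and $(1+|\zeta|^3)|\partial_l\Phi|$ is bounded in $L^{3/2}$. So \eqref{apriori}
gives
\begin{equation}\label{F}
\|F\|_{L^{6/5}}\lesssim\epsilon\|\zeta\|_{L^6},\qquad
\|\nabla F\|_{L^{6/5}}\lesssim\|\zeta\|_{L^6}+\epsilon\|\nabla\zeta\|_{L^6}.
\end{equation}

Apply $P_d$ to \eqref{zeta}. Since $P_d\zeta=0$, we get
\[
P_d\cT(X-\tX)=P_d\big(B(b)\zeta+F+\cR\big).
\]
Now $\cT=\cT_0+O(\epsilon)$ as a map into $\Sigma^2$, and
$\|\cR\|_{\Sigma^2}\lesssim\rho(z)$. By \eqref{T0} and \eqref{F},
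\[
|X-\tX|\lesssim(|b|+\epsilon)\|\zeta\|_{L^6}+\rho(z).
\]
Since $|b|\lesssim|X-\tX|+\epsilon$ and $\|\zeta\|_{L^6}\lesssim\epsilon$, the term
with $b$ can be absorbed. Hence
\[
|X-\tX|\lesssim\rho(z)+\epsilon\|\zeta\|_{L^6},
\]
and in particular $|X|\lesssim\epsilon$. Together with \eqref{F} and Proposition
\ref{prop:rp}(ii), this proves \eqref{hE}. For \eqref{zm}, write
$\dot z=\tX^z+(X-\tX)^z$. Then use Proposition \ref{prop:rp}(iii) and the bound
$|D_z(z^\bm)|\lesssim\epsilon$, which holds because $|\bm|\ge2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The theorem follows from one estimate.

\begin{proposition}\label{prop:main}
If $\epsilon$ is small enough, then
\[
\|\zeta\|_{L^2((0,\infty),W^{1,6})}+\|\rho(z)\|_{L^2(0,\infty)}\lesssim\epsilon .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:main} and \eqref{hE}, the function $k=V\zeta+h+E$ has
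norm $O(\epsilon)$ in $L^2((0,\infty),W^{1,6/5})$. Let
$\eta=e^{\im\theta}\zeta_+(t,\cdot-y)$. By \eqref{lineq},
\[
\im\partial_t\eta=-\Delta\eta+e^{\im\theta}k_+(t,\cdot-y).
\]
The Strichartz estimates show that $e^{-\im t\Delta}\eta(t)$ converges in $H^1$ to
some $\eta_+$ with $\|\eta_+\|_{H^1}\lesssim\epsilon$.

Each $z_j$ has a power among the $z^\bn$, $\bn\in\Rmin$. That power is Lipschitz
and square integrable on $(0,\infty)$, so $z(t)\to0$. Hence
$\Phi[p,z]-\phi_p\to0$ in $H^1$. Writing $p=(\omega-\omega_*,v)$ and renaming
$\theta-v\cdot y/2$ as $\theta$, we obtain \eqref{main1}.

We have $\|e^{\im t\Delta}\eta_+\|_{L^6}\to0$, by density and the free dispersive
estimate. So the cross terms in the mass and the momentum tend to zero, and
\eqref{main1} gives
\[
Q(\varphi_{\omega(t)})\to Q(u_0)-Q(\eta_+),\qquad
\tfrac12v(t)\,Q(\varphi_{\omega(t)})\to\Pi(u_0)-\Pi(\eta_+).
\]
By (H2), $\omega(t)$ converges, and then so does $v(t)$. This is \eqref{main2}.
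The rest of \eqref{main3} follows from \eqref{apriori}.
\end{proof}

It remains to prove Proposition \ref{prop:main}. Fix $T>0$. Norms in time are
taken on $(0,T)$ unless we say otherwise, and no constant depends on $T$.

\subsection{Estimates for the continuous variable}

Let $Y=L^1\cap L^2$ and $Y'=L^2+L^\infty$. Then $Y\subset L^{6/5}$ and
$L^6\subset Y'$. Multiplication by a function in $L^1\cap L^\infty$, such as $V$,
maps $Y'$ to $Y$. Proposition \ref{prop:lin}(ii) gives
\begin{equation}\label{decay}
\|S(t)\|_{Y\to Y'}\lesssim\langle t\rangle^{-3/2}.
\end{equation}
The next lemma is purely linear. Part (a) bounds a solution by its source, and
part (b) bounds the radiating part of the source by the solution.

\begin{lemma}\label{lem:lin}
Let $b\in C(\R,\R^4)$ with $\sup|b|\le\delta$, where $\delta$ is small. Let
$\zeta\in C([0,T],L^2)$ be any solution of \eqref{lineq}, with arbitrary
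$h\in L^2\Sigma^2$ and $E\in L^2L^{6/5}$. Then
\begin{align*}
&\text{\rm(a)}\quad
\|\zeta\|_{L^2L^6}\lesssim\|\zeta(0)\|_{L^2}+\|P_d\zeta\|_{L^2L^2}
+\|h+E\|_{L^2L^{6/5}},\\
&\text{\rm(b)}\quad
\Big\|\int_0^TS(s-t)h(t)\,dt\Big\|_{L^2_s(\R,Y')}
\lesssim\|\zeta\|_{L^\infty L^2}+\|E\|_{L^2L^{6/5}}\\
&\hspace{5.6cm}+\delta^{1/2}\big(\|\zeta\|_{L^2L^6}+\|h\|_{L^2\Sigma^2}\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\Gamma(s,t)$ be the propagator of $\im\partial_t-B(b)$. Explicitly,
\[
\Gamma(s,t)f=e^{-\im\sigma_3\beta_0}f(\cdot+\beta'),\qquad
(\beta_0,\beta')=\int_t^sb .
\]
It is an isometry of every $L^q$ and commutes with $\cH_0$. So the free endpoint
Strichartz estimate \cite{KT} holds, on any interval containing $t_0$, in the form
\begin{equation}\label{stz}
\|w\|_{L^\infty L^2\cap L^2L^6}\lesssim\|w(t_0)\|_{L^2}
+\|(\im\partial_t-\cH_0-B(b))w\|_{L^2L^{6/5}} .
\end{equation}

Put $\kappa(\tau)=\min(1,\delta|\tau|)$. The operator $\Gamma V\Gamma^{-1}-V$ is
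multiplication by a matrix of size $O(\kappa(s-t))$ in $L^1\cap L^\infty$. Using
also $\Sigma^2\subset W^{1,1}\cap H^1$, we find
\begin{equation}\label{small}
\begin{gathered}
\|[\Gamma(s,t),V]\|_{Y'\to Y}+\|\Gamma(s,t)-1\|_{\Sigma^2\to Y}\lesssim\kappa(s-t),\\
\int_\R\langle\tau\rangle^{-3/2}\kappa(\tau)\,d\tau\lesssim\delta^{1/2}.
\end{gathered}
\end{equation}

Suppose that $w\in C_tL^2$ solves $\im\partial_tw=(\cH+B(b))w+k$, with
$k\in L^2_tL^2$. We differentiate $S(s-t)\Gamma(s,t)w(t)$ in $t$, as a function with
values in $H^{-2}$. Since $\partial_t\Gamma(s,t)=\im\Gamma(s,t)B(b(t))$, the terms
with $B$ cancel. For every $s\in\R$ we obtain
\begin{multline}\label{duh}
\Big[S(s-t)\Gamma(s,t)w(t)\Big]_{t=t_1}^{t=t_2}\\
=-\im\int_{t_1}^{t_2}S(s-t)\Big(\Gamma(s,t)k(t)+[\Gamma(s,t),V]w(t)\Big)dt .
\end{multline}
Here $t_1$ and $t_2$ may depend on $s$. By \eqref{decay}, \eqref{small} and Young's
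inequality, the two terms on the right have $L^2_sY'$ norms
\begin{equation}\label{young}
O\big(\|k\|_{L^2Y}\big)\qquad\text{and}\qquad O\big(\delta^{1/2}\|w\|_{L^2Y'}\big).
\end{equation}

Let $\zeta^0$ solve $\im\partial_t\zeta^0=(\cH_0+B(b))\zeta^0+E$ with
$\zeta^0(0)=\zeta(0)$, and put $D=\|\zeta(0)\|_{L^2}+\|E\|_{L^2L^{6/5}}$. By
\eqref{stz},
\[
\|\zeta^0\|_{L^\infty L^2\cap L^2L^6}+\|V\zeta^0\|_{L^2Y}\lesssim D .
\]
The difference $w=\zeta-\zeta^0$ has $w(0)=0$ and satisfies \eqref{duh} with
$k=h+V\zeta^0$.

\smallskip
(a) We may include $h$ in $E$, and so assume that $h=0$. Take $(t_1,t_2)=(0,s)$.
The left side of \eqref{duh} is $P_cw(s)$, so \eqref{young} gives
\[
\|P_cw\|_{L^2Y'}\lesssim D+\delta^{1/2}\|w\|_{L^2Y'} .
\]
Also $\|P_dw\|_{L^2Y'}\lesssim\|P_d\zeta\|_{L^2L^2}+D$. The norm $\|w\|_{L^2Y'}$ is
finite because $L^2\subset Y'$, so it can be absorbed. It follows that
\[
\|V\zeta\|_{L^2L^{6/5}}\lesssim\|\zeta\|_{L^2Y'}\lesssim D+\|P_d\zeta\|_{L^2L^2}.
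\]
Now apply \eqref{stz} to $\zeta$.

\smallskip
(b) Take $(t_1,t_2)=(0,T)$ and let $s$ range over $\R$. By \eqref{duh} and
\eqref{young},
\begin{multline*}
\Big\|\int_0^TS(s-t)\Gamma(s,t)h(t)\,dt\Big\|_{L^2_s(\R,Y')}\\
\lesssim D+\delta^{1/2}\|\zeta\|_{L^2L^6}
+\|S(s-T)\Gamma(s,T)w(T)\|_{L^2_s(\R,Y')} .
\end{multline*}
To bound the last term, let $w^0$ solve $\im\partial_tw^0=(\cH_0+B(b))w^0$ on $\R$
with $w^0(T)=w(T)$. It satisfies \eqref{duh} with $k=-Vw^0$. With
$(t_1,t_2)=(T,s)$, the left side of that identity is
$P_cw^0(s)-S(s-T)\Gamma(s,T)w(T)$. Hence, by \eqref{young} and \eqref{stz},
\[
\|S(s-T)\Gamma(s,T)w(T)\|_{L^2_s(\R,Y')}\lesssim\|w^0\|_{L^2(\R,L^6)}
\lesssim\|w(T)\|_{L^2}\lesssim\|\zeta(T)\|_{L^2}+D .
\]
Finally, by \eqref{decay} and \eqref{small}, replacing $\Gamma(s,t)h(t)$ with $h(t)$
costs $O(\delta^{1/2}\|h\|_{L^2\Sigma^2})$.
\end{proof}

\subsection{Fermi Golden Rule estimate}

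For $\bm\in\bM$ and $\bn\in\Rmin$ define
\[
a_{\bm,\bn}(\tau)=\int_\R e^{\im\tau t}\,(S(t)R_\bm,\fG_\bn)\,dt .
\]
These functions are bounded and continuous by \eqref{decay}. We first relate them
to (H7).

\begin{lemma}\label{lem:gram}
The functions $\cF(W^*\fG_\bn)$ are continuous. For $\bn,\bn'\in\Rmin$ and
$\tau>\omega_*$,
\[
a_{(\bn',0),\bn}(\tau)=\frac{\pi}{\sqrt{\tau-\omega_*}}\int_{|\xi|^2=\tau-\omega_*}
\cF(W^*\fG_{\bn'})_+\;\overline{\cF(W^*\fG_\bn)_+}\;d\sigma(\xi).
\]
\end{lemma}

\begin{proof}
Let $w_\bn(t)=S(t)\sigma_3\fG_\bn$. Then
\[
e^{\im t\cH_0}w_\bn(t)=P_c\sigma_3\fG_\bn
-\im\int_0^te^{\im s\cH_0}Vw_\bn(s)\,ds,
\]
and $\|Vw_\bn(s)\|_Y\lesssim\langle s\rangle^{-3/2}$. So the left side converges
in $L^2$ as $t\to+\infty$, and its Fourier transform is continuous and converges
uniformly. The adjoint of $e^{\im t\cH}P_ce^{-\im t\cH_0}$ is
$\sigma_3e^{\im t\cH_0}S(t)\sigma_3$. Hence the limit is $\sigma_3W^*\fG_\bn$.

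Since $\cH^*=\sigma_3\cH\sigma_3$, the form $(\sigma_3\cdot,\cdot)$ is preserved by
$e^{-\im s\cH}$, and $P_c$ is symmetric for it. Therefore
\[
(S(t)R_{(\bn',0)},\fG_\bn)=(\sigma_3w_{\bn'}(t),w_\bn(0))
=(\sigma_3w_{\bn'}(t+s),w_\bn(s))
\]
for all $s$. Letting $s\to+\infty$, we see that this equals
$(\sigma_3e^{-\im t\cH_0}W^*\fG_{\bn'},W^*\fG_\bn)$. By Plancherel's theorem and
polar coordinates, it has the form $\int e^{-\im t\tau}q(\tau)\,d\tau$ with
$q\in L^1$. The second components contribute to $q$ only on $\tau<-\omega_*$. On
$\tau>\omega_*$, the function $2\pi q$ is the right side of the asserted formula,
which is continuous. Fourier inversion completes the proof.
\end{proof}

We now return to the solution $\zeta$ of Lemma \ref{lem:mod}.

\begin{lemma}\label{lem:fgr}
We have $\|\rho(z)\|_{L^2}\lesssim\epsilon+\epsilon^{1/2}\|\nu\|_{L^2}$.
\end{lemma}

\begin{proof}
Put $A=\epsilon+\epsilon^{1/2}\|\nu\|_{L^2}$ and
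$f_\bm(\tau)=\int_0^Te^{\im\tau t}z(t)^\bm\,dt$. Apply Lemma \ref{lem:lin}(b) with
$\delta=C\epsilon$. By \eqref{apriori} and \eqref{hE}, its right side is $O(A)$.
The last term of \eqref{defh} lies in $\Ran P_d$, so $S$ annihilates it. Pairing
with $\fG_\bn\in Y$ and using Plancherel's theorem in $s$, we obtain
\begin{equation}\label{obs}
\Big\|\sum_{\bm\in\bM}a_{\bm,\bn}f_\bm\Big\|_{L^2(\R)}\lesssim A
\qquad\text{for every }\bn\in\Rmin .
\end{equation}

Next we show that $f_\bm$ is concentrated near $\lambda(\bm)$. Integration by parts
gives
\[
(\tau-\lambda(\bm))f_\bm(\tau)
=\int_0^Te^{\im\tau t}\big(\im\partial_tz^\bm-\lambda(\bm)z^\bm\big)dt
-\im\big[e^{\im\tau t}z^\bm\big]_0^T .
\]
By \eqref{zm}, the integral has norm $O(\epsilon\|\nu\|_{L^2})$ in $L^2_\tau$. The
boundary term is $O(\epsilon^2)$ pointwise. Thus, for each fixed $d>0$,
\begin{equation}\label{tail}
\|f_\bm\|_{L^2(|\tau-\lambda(\bm)|\ge d)}\le C_d\,A .
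\end{equation}

Let $r$ be one of the finitely many numbers $\lambda\cdot\bn$, $\bn\in\Rmin$, and
let $I_r=\{\bn\in\Rmin:\lambda\cdot\bn=r\}$. If $\bm\in\bM$ and $\lambda(\bm)=r$,
then $\lambda\cdot\bm_+>\omega_*$. The minimality of $\bm_++\bm_-$ forces
$\bm_-=0$, so $\bm=(\bn',0)$ with $\bn'\in I_r$. By Lemma \ref{lem:gram} and (H7),
the matrix $\big(a_{(\bn',0),\bn}(\tau)\big)_{\bn,\bn'\in I_r}$ at $\tau=r$ is a
positive multiple of the Gram matrix of linearly independent functions, so it is
invertible. Choose $d>0$, independent of $u_0$ and $T$, such that:
\begin{itemize}
\item this matrix has a uniformly bounded inverse for $|\tau-r|\le d$;
\item $|\lambda(\bm)-r|>2d$ for every $\bm\in\bM$ with $\lambda(\bm)\ne r$.
\end{itemize}
Restrict \eqref{obs}, for $\bn\in I_r$, to $|\tau-r|\le d$. There the terms with
$\lambda(\bm)\ne r$ are $O(A)$ in $L^2$ by \eqref{tail}. Inverting the matrix gives
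\[
\|f_{(\bn,0)}\|_{L^2(|\tau-r|\le d)}\lesssim A\qquad\text{for }\bn\in I_r .
\]
With \eqref{tail}, this yields $\|f_{(\bn,0)}\|_{L^2(\R)}\lesssim A$. By
Plancherel's theorem, $\|z^\bn\|_{L^2(0,T)}\lesssim A$ for all $\bn\in\Rmin$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Since $P_d\zeta=0$, Lemma \ref{lem:lin}(a) and \eqref{hE} give
\[
\|\zeta\|_{L^2L^6}\lesssim\epsilon+\|\rho(z)\|_{L^2}+\epsilon\|\nu\|_{L^2}.
\]
Combining this with Lemma \ref{lem:fgr}, we get
$\|\nu\|_{L^2}\lesssim\epsilon+\epsilon^{1/2}\|\nu\|_{L^2}$. The norm
$\|\nu\|_{L^2(0,T)}$ is finite by \eqref{apriori}, so
$\|\nu\|_{L^2}\lesssim\epsilon$.

The derivative $\partial_l\zeta$ solves \eqref{lineq} with the source
$(\partial_lV)\zeta+\partial_l(h+E)$, and
$\|P_d\partial_l\zeta\|_{L^2}\lesssim\|\zeta\|_{L^6}$. The norm
$\|\nabla\zeta\|_{L^2L^6}$ is finite by the local theory. Lemma \ref{lem:lin}(a)
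and \eqref{hE} now give
\[
\|\nabla\zeta\|_{L^2L^6}\lesssim\epsilon+\|\nu\|_{L^2}
+\epsilon\|\nabla\zeta\|_{L^2L^6},
\]
and therefore $\|\nabla\zeta\|_{L^2L^6}\lesssim\epsilon$. The constants do not
depend on $T$, so we may let $T\to\infty$.
\end{proof}

\end{document}
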